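\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\NR}{{\mathbb{NR}}}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\Reflwc}{\mathrm{Refl}_{\mathrm{wc}}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}


\begin{document}

\title[A short proof of the Cody--Sakai theorem]{A short proof that weakly compact reflection can hold at the least $\omega$-weakly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weakly compact cardinal $\kappa$ satisfies \emph{weakly compact reflection} if for each weakly compact $S\subseteq\kappa$ there is a $\gamma<\kappa$ in which $S\cap\gamma$ is weakly compact. Cody and Sakai showed that such a $\kappa$ can be made the least $\omega$-weakly compact cardinal without losing this property. We give a shorter and more elementary proof from the same hypothesis. Our forcing labels the Mahlo cardinals below $\kappa$ with integers, and adds stationary sets that can reflect only at cardinals with smaller labels. The labels then bound the orders of weak compactness. Reflection is preserved by pressing down and a single density argument, with no use of elementary embeddings.
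\end{abstract}

\maketitle

\section{Introduction}

Stationary reflection at a regular cardinal $\kappa$ asks that each stationary $S\subseteq\kappa$ be stationary in some $\gamma<\kappa$. Cody and Sakai independently introduced the analogue for weakly compact, that is, $\Pi^1_1$-indescribable, sets. Their \emph{weakly compact reflection principle} $\Reflwc(\kappa)$ holds when $\kappa$ is weakly compact and, for each weakly compact $S\subseteq\kappa$, the set $S\cap\gamma$ is weakly compact in $\gamma$ for some $\gamma<\kappa$.

Every $\Pi^1_2$-indescribable cardinal satisfies this principle, and in $L$ no other cardinal does (see \cite{BMS} and the introduction of \cite{CS}). Outside $L$, reflection says much less about size. Mekler and Shelah \cite{MS} forced stationary reflection to hold at the least $\omega$-Mahlo cardinal. Cody \cite{Cody} noted that $\Reflwc(\kappa)$ makes $\kappa$ an $\omega$-weakly compact cardinal, and asked whether it can be the least one. Cody and Sakai showed that it can.

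\begin{theorem}[Cody--Sakai, \cite{CS}]\label{thm_main}
If $\Reflwc(\kappa)$ holds, then some forcing preserves $\Reflwc(\kappa)$ and makes $\kappa$ the least $\omega$-weakly compact cardinal.
\end{theorem}

The proof in \cite{CS}, which is the only earlier one we know, shoots $1$-clubs that avoid the $n$-weakly compact cardinals of the intermediate models. To preserve reflection it uses a lemma of Gitik and Shelah \cite{GS} on generated ideals, Hamkins' theorem \cite{H} on the approximation and cover properties, and two lifting arguments. The first lifting computes the weakly compact ideal after an Easton iteration. The second carries a weakly compact set through one further stage, and involves building three generic filters over the target model.

We need none of these four steps, and our forcing does not mention weak compactness. At each Mahlo $\gamma<\kappa$ it chooses a \emph{label} $\ell(\gamma)<\omega$, and for each $k\geq\ell(\gamma)$ it adds a stationary subset of $\gamma$ that reflects at no cardinal with label $\geq k$. The set with index $\ell(\gamma)$ shows that $\gamma$ has finite order. On the other hand, if $\alpha<\gamma$ and $\ell(\alpha)<k$, then the $k$-th set added at $\alpha$ is itself a condition for adding the $k$-th set at $\gamma$. This is what we need in order to apply the following criterion.

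Let $K$ be generic over $V$ for a forcing $\BB\subseteq V_\gamma$. Call $\alpha<\gamma$ \emph{good} if $K\cap V_\alpha$ is generic over $V$ for $\BB\cap V_\alpha$, and every $\Pi^1_1$-sentence true of a structure $(\alpha,<,A)$ in $V[K\cap V_\alpha]$ is still true of it in $V[K]$.

\begin{theorem}\label{thm_criterion}
Suppose $T$ is a weakly compact subset of $\gamma$, the forcing $\BB\subseteq V_\gamma$ keeps $\gamma$ inaccessible, $b_0\in\BB$, and $\dot S$ is a $\BB$-name for a subset of $\gamma$. Assume that for all $\alpha\in T$, every $b\leq b_0$ in $V_\alpha$ has an extension forcing that $\alpha$ is a good element of $\dot S$. Then $b_0$ forces that $\dot S$ is weakly compact.
\end{theorem}

The shape of our iteration, an Easton iteration of lottery sums of tails of an $\omega$-product, is taken from \cite{CS}, which builds on \cite{MS}. So are the idea of answering the $m$-th tail with the $(m+1)$-st, and the passage from a name to a ground model set covering it. What is new here is the use of labels in place of orders, and the preservation argument. Theorem \ref{thm_criterion} combines familiar ideas. Reflecting a forcing relation by indescribability is standard, and Hellsten \cite{Hellsten} used indescribability together with embeddings in his work on shooting $1$-clubs. Conditions forcing $K\cap V_\alpha$ to be generic are strongly generic in the sense of Mitchell \cite{Mitchell}, and density of master conditions is used for other large cardinals in \cite{BT}. We quote only basic facts about indescribability and Easton iterations (Lemmas \ref{lem_ordinals}, \ref{lem_ideal} and \ref{lem_easton}), and prove everything else.

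\section{Preliminaries}

\subsection{Weak compactness}

\begin{definition}
A set $S\subseteq\gamma$ is \emph{weakly compact} in $\gamma$ if $\gamma$ is inaccessible and, whenever $A\subseteq V_\gamma$ and a $\Pi^1_1$-sentence holds in $(V_\gamma,\in,A)$, it holds in $(V_\alpha,\in,A\cap V_\alpha)$ for some $\alpha\in S$.
\end{definition}

It is well known that this agrees with the definition by embeddings adopted in \cite{CS}. Finitely many predicates and parameters can be coded into $A$. Coding $V_\gamma$ itself by a bijection with $\gamma$ gives the following form of the definition, in which second-order variables range over relations of any finite arity.

\begin{lemma}[{\cite{Baumgartner}; see \cite[Section 3.1]{CodySurvey}}]\label{lem_ordinals}
Let $\gamma$ be inaccessible. Then $S\subseteq\gamma$ is weakly compact if and only if, whenever $A\subseteq\gamma$ and a $\Pi^1_1$-sentence holds in $(\gamma,<,A)$, it holds in $(\alpha,<,A\cap\alpha)$ for some nonzero $\alpha\in S$.
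\end{lemma}

\subsection{The weakly compact ideal}

The first two clauses below hold because inaccessibility, Mahloness and stationarity are $\Pi^1_1$. The third is L\'evy's theorem \cite{Levy} that the sets which are not weakly compact form a normal ideal; see \cite[Proposition 6.11]{Kanamori}.

\begin{lemma}\label{lem_ideal}
Let $S$ be a weakly compact subset of $\gamma$.
\begin{enumerate}
\item Every stationary subset of $\gamma$ reflects at some inaccessible $\alpha\in S$.
\item If $C\subseteq\gamma$ is club, the Mahlo cardinals in $S\cap C$ form a weakly compact set.
\item If $g(\alpha)\in V_\alpha$ for all $\alpha\in S$, then $g$ is constant on a weakly compact set.
\end{enumerate}
\end{lemma}

We also use the observation behind Sun's work \cite{Sun} on $1$-clubs.

\begin{lemma}\label{lem_sun}
Suppose $S$ is weakly compact in $\kappa$ and $\varphi$ is a $\Pi^1_1$-sentence true in $(V_\kappa,\in,A)$. Let $R=\{\alpha<\kappa:(V_\alpha,\in,A\cap V_\alpha)\models\varphi\}$. Then $S\cap R$ is weakly compact, and $R$ contains every inaccessible $\alpha<\kappa$ in which $R\cap\alpha$ is stationary.
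\end{lemma}

\begin{proof}
For the first claim, conjoin $\varphi$ to the sentence to be reflected. For the second, a counterexample to $\varphi$ at $\alpha$ restricts to a counterexample at club many $\beta<\alpha$.
\end{proof}

\subsection{Strategic closure, lottery sums and iterations}

A forcing is \emph{$\gamma$-strategically closed} if Player II has a strategy to last $\gamma$ moves in the game of building a descending sequence, where II opens with the trivial condition and moves at all even stages, including limits. The next lemma is folklore.

\begin{lemma}\label{lem_absolute}
If $\alpha$ is regular and $A\subseteq\alpha$, then $\alpha$-strategically closed forcing preserves every $\Pi^1_1$-sentence true in $(\alpha,<,A)$.
\end{lemma}

\begin{proof}
After Skolemization, the negation of the sentence says that some expansion of $(\alpha,<,A)$ by finitely many relations and functions satisfies a certain universal sentence $\theta$. Suppose $q$ forces this, and fix names for the expansion. Let II follow the strategy while I plays below $q$ and decides, one at a time, all $\alpha$ values of the new relations and functions. The decisions define an expansion in $V$. Each instance of $\theta$ depends on finitely many values, all forced by a single condition of the play. So this expansion satisfies $\theta$, and the original sentence is false in $V$.
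\end{proof}

The \emph{lottery sum} $\bigoplus_{n<\omega}\Q^n$ of \cite{HLottery} consists of the pairs $(n,q)$ with $q\in\Q^n$, ordered within each summand, and a new greatest element. It is $\gamma$-strategically closed if every summand is.

We regard a condition in an iteration as a function whose domain is its support. With the usual choice of names of small rank, we have the following standard facts; see \cite[Section 7]{Cummings}.

\begin{lemma}\label{lem_easton}
Let $\kappa$ be Mahlo and let $\P_\kappa$ be an Easton-support iteration which at each Mahlo $\gamma<\kappa$ uses a $\gamma$-strategically closed forcing of size $\gamma$, and is trivial elsewhere. Let $G$ be generic, with restrictions $G_\beta$, and let $\gamma\leq\kappa$ be Mahlo.
\begin{enumerate}
\item $\P_\gamma=\P_\kappa\cap V_\gamma$. This forcing is $\gamma$-c.c.\ and keeps $\gamma$ inaccessible, and each set of rank less than $\gamma$ in $V[G_\gamma]$ has a name in $V_\gamma$.
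\item If $\gamma<\kappa$, then $V[G]$ is a $\gamma$-strategically closed extension of $V[G_\gamma]$, and it has the same subsets of $\gamma$ as $V[G_{\gamma+1}]$.
\end{enumerate}
\end{lemma}

\subsection{Adding non-reflecting stationary sets}

Let $\gamma$ be inaccessible and let $E\subseteq\gamma$ be a set of regular uncountable cardinals. The forcing $\NR(\gamma,E)$ consists of all $s:\delta\to2$ with $\delta<\gamma$ such that $s^{-1}\{1\}\cap\alpha$ is nonstationary in $\alpha$ for each $\alpha\in E$ with $\alpha\leq\delta$. It is ordered by end extension. This is the usual forcing for adding a non-reflecting stationary set, with the requirement imposed only on $E$.

\begin{lemma}\label{lem_nr}
A full-support product $\prod_k\NR(\gamma,E_k)$ of countably many such forcings is $\gamma$-strategically closed. For each $k$ it adds a function $c_k:\gamma\to2$ such that $c_k^{-1}\{1\}$ is stationary in $\gamma$ and reflects at no point of $E_k$.
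\end{lemma}

\begin{proof}
At an even stage $i>0$, in each coordinate, II takes the union $t_i$ of the earlier moves and appends $0$. If $i$ is a limit, the ordinals $\dom t_j$ for even $j$ with $0<j<i$ form a club in $\dom t_i$ on which $t_i$ vanishes. So $t_i$ is a condition, and II can always move.

Conditions can be padded with zeros, so $c_k$ is total, and non-reflection is immediate. Suppose $q_0$ forces that $\dot C$ is club in $\gamma$. Choose $q_0\geq q_1\geq\cdots$ so that, with $\delta_i=\dom q_i(k)$, the condition $q_{i+1}$ forces $\dot C$ to meet the interval $(\delta_i,\delta_{i+1})$. The coordinatewise union is a condition, since there is no requirement at ordinals of cofinality $\omega$. Appending $1$ in coordinate $k$ forces $\sup_i\delta_i$ into $\dot C\cap c_k^{-1}\{1\}$.
\end{proof}

\subsection{Orders of weak compactness}

The \emph{$1$-weakly compact} cardinals are the weakly compact ones. A cardinal $\gamma$ is \emph{$(n+1)$-weakly compact} if the $n$-weakly compact cardinals below it form a weakly compact subset of $\gamma$. It is \emph{$\omega$-weakly compact} if it is $n$-weakly compact whenever $1\leq n<\omega$.

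\begin{lemma}[Cody, \cite{Cody}]\label{lem_omega}
If $\Reflwc(\kappa)$ holds, then $\kappa$ is $\omega$-weakly compact.
\end{lemma}

\begin{proof}
By induction, it is enough to show that if $S\subseteq\kappa$ is weakly compact, then so is $S'=\{\gamma<\kappa: S\cap\gamma\text{ is weakly compact in }\gamma\}$. Given $\varphi$, $A$ and $R$ as in Lemma \ref{lem_sun}, take $\gamma<\kappa$ in which $S\cap R\cap\gamma$ is weakly compact. Then $\gamma\in S'$, and $\gamma\in R$ because $R\cap\gamma$ is stationary.
\end{proof}

\section{Weakly compact sets after forcing}

We first check that $\kappa$-c.c.\ forcing does not make old sets weakly compact. This appears in \cite{CS}, where it is credited to Cox and Eskew.

\begin{lemma}\label{lem_down}
Suppose $\kappa$ is weakly compact and $T\subseteq\kappa$. If $T$ is weakly compact in a $\kappa$-c.c.\ extension of $V$, then it is weakly compact in $V$.
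\end{lemma}

\begin{proof}
In $V$, let $\varphi$, $A$ and $R$ be as in Lemma \ref{lem_sun}, with $S=\kappa$. The set $R$ stays stationary in the extension, so there it reflects at an inaccessible $\alpha\in T$. Then $\alpha$ is inaccessible and $R\cap\alpha$ is stationary in $V$ as well. Hence $\alpha\in T\cap R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
Let $b\leq b_0$ force $(\gamma,<,\dot A)\models\varphi$, where $\varphi$ is $\Pi^1_1$. By Lemma \ref{lem_ordinals} and density, it suffices to extend $b$ so as to force that $\varphi$ reflects to a point of $\dot S$.

Regard each $Y\subseteq\BB\times\gamma^k$ as a name, whose value under a filter $K$ is $Y_K=\{x:\exists c\in K\ (c,x)\in Y\}$. Every relation on $\gamma$ in the extension has a name of this kind. In particular, $\dot A$ and its complement are named by
\[A^+=\{(c,\xi):c\forces\xi\in\dot A\}\quad\text{and}\quad A^-=\{(c,\xi):c\forces\xi\in\gamma\setminus\dot A\}.\]
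A condition forces $x\in Y_K$ exactly when densely many conditions below it extend some $c$ with $(c,x)\in Y$. The remaining clauses of the forcing relation, for a first-order statement about a structure on $\gamma$, quantify only over $\BB$ and $\gamma$. The universal second-order quantifiers of $\varphi$ become universal quantifiers over names $Y\subseteq V_\gamma$. Hence ``$b$ forces $(\gamma,<,A^+_K)\models\varphi$'' is a $\Pi^1_1$-statement about $(V_\gamma,\in,\BB,\leq,A^+,b)$. The same formula has the corresponding meaning at every inaccessible cardinal.

Since $T$ is weakly compact, there is an inaccessible $\alpha\in T$ with $b\in V_\alpha$ such that, in the forcing $\BB\cap V_\alpha$,
\begin{itemize}
\item[(a)] $b$ forces that $\varphi$ holds of $(\alpha,<)$ with the set named by $A^+\cap V_\alpha$, and
\item[(b)] for each $\xi<\alpha$, the conditions $c$ with $(c,\xi)\in A^+\cup A^-$ are dense.
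\end{itemize}
Extend $b$ to force that $\alpha$ is a good element of $\dot S$, and let $K$ be any generic filter containing this extension. Then $K\cap V_\alpha$ meets the dense sets in (b), so it evaluates $A^+\cap V_\alpha$ as $\dot A_K\cap\alpha$. By (a), $(\alpha,<,\dot A_K\cap\alpha)\models\varphi$ in $V[K\cap V_\alpha]$. As $\alpha$ is good, this also holds in $V[K]$.
\end{proof}

\section{Forcing reflection at the least $\omega$-weakly compact cardinal}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Assume $\Reflwc(\kappa)$. From now on ``Mahlo'' means Mahlo in $V$. We define an Easton-support iteration $\P_\kappa$ that is trivial except at Mahlo stages, each of which chooses a label. Suppose $\gamma<\kappa$ is Mahlo. In $V[G_\gamma]$ the labels $\ell(\alpha)<\omega$ of the Mahlo cardinals $\alpha<\gamma$ have been chosen, and we put
\[E^\gamma_k=\{\alpha<\gamma:\alpha\text{ is Mahlo and }\ell(\alpha)\geq k\},\qquad
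\Q^n_\gamma=\prod_{n\leq k<\omega}\NR(\gamma,E^\gamma_k).\]
Stage $\gamma$ forces with $\bigoplus_{n<\omega}\Q^n_\gamma$. Let $\ell(\gamma)$ be the index of the summand chosen, and let $c^\gamma_k:\gamma\to2$, for $k\geq\ell(\gamma)$, be the generic functions. By induction, Lemmas \ref{lem_easton} and \ref{lem_nr} apply at every stage.

Let $G\subseteq\P_\kappa$ be generic over $V$. By Lemma \ref{lem_omega}, the theorem follows from the next two lemmas.

\begin{lemma}\label{lem_kill}
No $\gamma<\kappa$ is $\omega$-weakly compact in $V[G]$.
\end{lemma}

\begin{lemma}\label{lem_refl}
$V[G]\models\Reflwc(\kappa)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem_kill}]
Work in $V[G]$. Each weakly compact $\gamma<\kappa$ is Mahlo in $V$, so it has a label. We show by induction on $n$ that $\ell(\gamma)\geq n$ if $\gamma$ is $(n+1)$-weakly compact. This is trivial for $n=0$. Suppose $\gamma$ is $(n+2)$-weakly compact. The set given by $c^\gamma_{\ell(\gamma)}$ is still stationary by Lemma \ref{lem_easton}(2), so it reflects at some $(n+1)$-weakly compact $\alpha<\gamma$. Then $\alpha\notin E^\gamma_{\ell(\gamma)}$, and hence $\ell(\gamma)>\ell(\alpha)\geq n$.
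\end{proof}

For Lemma \ref{lem_refl} we represent $\P_\gamma*\dot\Q^n_\gamma$, for Mahlo $\gamma<\kappa$, by
\[\BB^n_\gamma=\{(u,\dot q)\in V_\gamma: u\in\P_\gamma,\ \dot q\text{ is a $\P_\gamma$-name and }u\forces\dot q\in\dot\Q^n_\gamma\},\]
which is dense by Lemma \ref{lem_easton}(1). Let $\alpha<\gamma$ be Mahlo. The stages from $\alpha$ on add no sets of rank less than $\alpha$, so $\Q^n_\alpha$ consists exactly of the conditions in $\Q^n_\gamma$ of rank less than $\alpha$. Also, a $\P_\gamma$-name in $V_\alpha$ is a $\P_\alpha$-name. Therefore, as ordered sets,
\begin{equation}\label{eq_cohere}
\BB^n_\gamma\cap V_\alpha=\BB^n_\alpha.
\end{equation}

The next lemma is the main step. We move a given condition from stage $\gamma$ down to stage $\alpha$, and use the generic object of stage $\alpha$ as the new condition at $\gamma$.

\begin{lemma}\label{lem_key}
Suppose $\gamma<\kappa$, $T\subseteq\gamma$ is a weakly compact set of Mahlo cardinals, $m<\omega$ and $(u,\dot q)\in\BB^m_{\min T}$. For each $\alpha\in T$, let $p_\alpha\in\P_\gamma$ satisfy $p_\alpha\restrict\alpha=u$ and $p_\alpha(\alpha)=(m,\dot q)$. Then $b_0=(u,\dot q\restrict[m+1,\omega))$ forces in $\BB^{m+1}_\gamma$ that $\{\alpha\in T:p_\alpha\in\dot G_\gamma\}$ is weakly compact in $\gamma$.
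\end{lemma}

\begin{proof}
We apply Theorem \ref{thm_criterion} to $\BB^{m+1}_\gamma$, which keeps $\gamma$ inaccessible. Let $\alpha\in T$ and let $b=(v,\dot r)\leq b_0$ lie in $V_\alpha$. By \eqref{eq_cohere}, $b\in\BB^{m+1}_\alpha$. So we may define $p\in\P_\gamma$ by
\[p\restrict\alpha=v,\qquad p(\alpha)=\bigl(m,\langle\dot q(m)\rangle{}^\frown\dot r\bigr),\qquad p\restrict(\alpha,\gamma)=p_\alpha\restrict(\alpha,\gamma).\]
Since $b\leq b_0$, we have $p\leq p_\alpha$. Let $\dot c\in V_\gamma$ be a name that $p$ forces to be $\langle c^\alpha_k:k>m\rangle$. For $k>m$, the condition $p$ forces $c^\alpha_k\in\NR(\gamma,E^\gamma_k)$: its proper initial segments are conditions, and there is no requirement at $\alpha$ because $\ell(\alpha)=m<k$. Moreover, $p$ forces $\dot c\leq\dot r$. Thus $(p,\dot c)$ is a condition in $\BB^{m+1}_\gamma$ which extends $b$ and forces $p_\alpha\in\dot G_\gamma$.

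It remains to see that $\alpha$ is good for every generic $K$ containing $(p,\dot c)$. We have $c^\gamma_k\restrict\alpha=c^\alpha_k$ for all $k>m$. So by \eqref{eq_cohere}, $K\cap V_\alpha$ is the filter on $\BB^{m+1}_\alpha$ determined by $G_\alpha$ and $\langle c^\alpha_k:k>m\rangle$. Stage $\alpha$ forced with
\[\Q^m_\alpha\cong\NR(\alpha,E^\alpha_m)\times\Q^{m+1}_\alpha.\]
Hence $K\cap V_\alpha$ is generic over $V$, and $V[G_{\alpha+1}]$ is an extension of $V[K\cap V_\alpha]$ by $\NR(\alpha,E^\alpha_m)$. As $\Q^{m+1}_\alpha$ adds no sequences of ordinals of length less than $\alpha$, the models $V[G_\alpha]$ and $V[K\cap V_\alpha]$ compute $\NR(\alpha,E^\alpha_m)$ alike, and $\alpha$ is inaccessible in both. By Lemmas \ref{lem_nr} and \ref{lem_absolute}, applied in $V[K\cap V_\alpha]$, every $\Pi^1_1$-sentence true there of a structure $(\alpha,<,A)$ is true in $V[G_{\alpha+1}]$. It is then true in $V[K]$, which has no further subsets of $\alpha$.
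\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_refl}]
By Lemmas \ref{lem_easton} and \ref{lem_absolute}, $\P_\kappa$ forces that every Mahlo $\alpha<\kappa$ is good. So $\kappa$ remains weakly compact, by Theorem \ref{thm_criterion}.

Suppose $p\in\P_\kappa$ forces that $\dot S$ is a weakly compact subset of $\kappa$. We find an extension of $p$ forcing that $\dot S$ reflects. Let $T$ be the set of Mahlo $\alpha<\kappa$ for which some $p_\alpha\leq p$ forces $\alpha\in\dot S$. Then $p$ forces that $T$ contains every Mahlo member of $\dot S$, so $T$ is weakly compact by Lemmas \ref{lem_ideal}(2) and \ref{lem_down}. Extending each $p_\alpha$, we may assume that
\[p_\alpha(\alpha)=(m_\alpha,\dot q_\alpha),\quad\text{where } m_\alpha<\omega\text{ and }(p_\alpha\restrict\alpha,\dot q_\alpha)\in\BB^{m_\alpha}_\alpha.\]
The triple $(m_\alpha,p_\alpha\restrict\alpha,\dot q_\alpha)$ lies in $V_\alpha$. By Lemma \ref{lem_ideal}, we may shrink $T$ to a weakly compact set on which this triple has a constant value $(m,u,\dot q)$. Intersecting with a club, we may also assume that $p_\alpha\in V_\beta$ whenever $\alpha<\beta$ are in $T$. Note that $u\leq p$, since $p$ has bounded support.

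By $\Reflwc(\kappa)$ in $V$, there is a $\gamma<\kappa$ in which $T\cap\gamma$ is weakly compact. Then $p_\alpha\in\P_\gamma$ for all $\alpha\in T\cap\gamma$. Extend $u$ by putting $(m+1,\dot q\restrict[m+1,\omega))$ at coordinate $\gamma$, and suppose $G$ contains the resulting condition. By Lemma \ref{lem_key}, the set $\{\alpha\in T\cap\gamma:p_\alpha\in G\}$ is weakly compact in $V[G_{\gamma+1}]$. It remains so in $V[G]$, which has the same subsets of $\gamma$. This set is contained in $\dot S_G\cap\gamma$, so $\dot S_G\cap\gamma$ is weakly compact in $\gamma$.
\end{proof}

Theorem \ref{thm_main} is now proved.
\end{proof}

\section{Question}

The argument above does not settle the corresponding problem for higher degrees of indescribability.

\begin{question}[Cody--Sakai, \cite{CS}]
Let $n\geq2$. Is the analogue of Theorem \ref{thm_main} true for $\Pi^1_n$-indescribable sets?
\end{question}

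One obstacle is that Lemma \ref{lem_absolute} fails for $\Pi^1_2$-sentences. The weak compactness of $\alpha$ is a $\Pi^1_2$ property, and it is destroyed by the $\alpha$-strategically closed forcing that adds a non-reflecting stationary set.

\begin{thebibliography}{99}

\bibitem{BMS} J. Bagaria, M. Magidor and H. Sakai, \emph{Reflection and indescribability in the constructible universe}, Israel J. Math. \textbf{208} (2015), 1--11.

\bibitem{Baumgartner} J. E. Baumgartner, \emph{Ineffability properties of cardinals I}, in: Infinite and finite sets, Colloq. Math. Soc. J\'anos Bolyai \textbf{10}, North-Holland, 1975, 109--130.

\bibitem{BT} A. D. Brooke-Taylor, \emph{Unprepared indestructibility}, arXiv:1202.5836.

\bibitem{Cody} B. Cody, \emph{Adding a nonreflecting weakly compact set}, Notre Dame J. Form. Log. \textbf{60} (2019), 503--521.

\bibitem{CodySurvey} B. Cody, \emph{Large cardinal ideals}, arXiv:2102.09591.

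\bibitem{CS} B. Cody and H. Sakai, \emph{The weakly compact reflection principle need not imply a high order of weak compactness}, Arch. Math. Logic \textbf{59} (2020), 179--196; arXiv:1707.08506.

\bibitem{Cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of set theory, Springer, 2010, 775--883.

\bibitem{GS} M. Gitik and S. Shelah, \emph{Cardinal preserving ideals}, J. Symbolic Logic \textbf{64} (1999), 1527--1551.

\bibitem{HLottery} J. D. Hamkins, \emph{The lottery preparation}, Ann. Pure Appl. Logic \textbf{101} (2000), 103--146.

\bibitem{H} J. D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. \textbf{180} (2003), 257--277.

\bibitem{Hellsten} A. Hellsten, \emph{Diamonds on large cardinals}, Ann. Acad. Sci. Fenn. Math. Diss. \textbf{134} (2003).

\bibitem{Kanamori} A. Kanamori, \emph{The higher infinite}, second edition, Springer, 2003.

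\bibitem{Levy} A. L\'evy, \emph{The sizes of the indescribable cardinals}, in: Axiomatic set theory, Proc. Sympos. Pure Math. \textbf{13}, Part I, Amer. Math. Soc., 1971, 205--218.

\bibitem{MS} A. H. Mekler and S. Shelah, \emph{The consistency strength of ``every stationary set reflects''}, Israel J. Math. \textbf{67} (1989), 353--366.

\bibitem{Mitchell} W. J. Mitchell, \emph{$I[\omega_2]$ can be the nonstationary ideal on $\mathrm{Cof}(\omega_1)$}, Trans. Amer. Math. Soc. \textbf{361} (2009), 561--601.

\bibitem{Sun} W. Sun, \emph{Stationary cardinals}, Arch. Math. Logic \textbf{32} (1993), 429--442.

\end{thebibliography}

\end{document}
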